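\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb{Z}_p}
\def\Q{\mathbb{Q}_p}
\def\G{\mathrm{GL}_2(\Q)}
\def\P{\mathbf{P}^1}
\def\r{\mathcal{R}}
\def\C{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\OO{\mathcal{O}}
\def\eps{\varepsilon}
\def\ka{\kappa}
\def\hk{\hat\kappa}
\def\val{\mathrm{val}}
\def\an{\mathrm{an}}
\def\rig{\mathrm{rig}}
\def\res{\mathrm{res}}
\def\pr{\mathrm{pr}}
\def\Col{\mathrm{Col}}
\def\LA{\mathrm{LA}}
\def\Ind{\mathrm{Ind}}
\def\lra{\longrightarrow}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Differentiable vectors of the unitary principal series of $\G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

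\begin{document}
\maketitle

\begin{abstract}
Let $V$ be an absolutely irreducible trianguline representation of $G_{\Q}$ of dimension $2$, and let $\mathrm{B}(V)$ be the associated unitary representation of $\G$. Its locally analytic vectors are known by work of Liu, Liu--Xie--Zhang and Colmez. We determine its vectors of class $\C^r$ for every real $r\geq0$, and we treat a general scale of regularity classes running from continuity to local analyticity. For $V$ crystabelian and Frobenius semi-simple, Breuil's amalgamated sum describes the vectors of every class, once the two principal series are given the right regularity. For general $V$, we find exactly the classes in which Emerton's exact sequence survives; for $\C^r$ the condition is that $r$ be at least the slope of the triangulation. Below the slope, we obtain instead a resolution by a space of distributions and a space of functions on $\P(\Q)$.
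\end{abstract}

\tableofcontents

\section*{Introduction}
Let $p$ be any prime, let $L$ be a finite extension of $\Q$, and put $G=\G$. Let $V$ be an absolutely irreducible $2$-dimensional $L$-linear representation of $G_{\Q}$, and let $\Pi=\mathrm{B}(V)$ be the unitary Banach space representation of $G$ attached to it by the $p$-adic local Langlands correspondence. When $V$ is trianguline there are two explicit descriptions in the literature, and they look quite different. The space $\Pi$ is a quotient of one principal series, while the space $\Pi_\an$ of locally analytic vectors is an extension of two. This paper describes the spaces lying between $\Pi_\an$ and $\Pi$, and locates the point where one picture turns into the other.

\subsection*{Locally analytic vectors}
We begin with the crystabelian case. Let $k\geq2$, and let $\alpha,\beta$ be smooth characters of $\Q^\times$ such that the numbers $u_\alpha=-\val(\alpha(p))$ and $u_\beta=-\val(\beta(p))$ satisfy $u_\alpha\geq u_\beta>0$ and $u_\alpha+u_\beta=k-1$. They determine a crystabelian representation $V_{\alpha,\beta}$ with Hodge--Tate weights $(0,k-1)$. Put
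\[
A(\alpha)=\Ind(\alpha\otimes x^{k-2}\beta|x|^{-1}),\qquad A(\beta)=\Ind(\beta\otimes x^{k-2}\alpha|x|^{-1}),
\]
where $\Ind$ is locally analytic induction from the upper triangular subgroup. Let $\pi(\beta)\subset A(\beta)$ be the subspace of locally algebraic vectors; the standard intertwining operator $I$ maps it to $A(\alpha)$. The following was conjectured by Breuil (see \cite{BB}).

\begin{theorem}[Liu {\cite[Theorem 4.1]{Liu}}, for $p>2$]\label{liu}
If $V=V_{\alpha,\beta}$ with $\alpha\neq\beta$, then $\Pi_\an\cong A(\alpha)\oplus_{\pi(\beta)}A(\beta)$.
\end{theorem}

More generally, suppose that $D_\rig(V)$ has a triangulation
\[
0\lra\r(\delta_1)\lra D_\rig(V)\lra\r(\delta_2)\lra0 .
\]
Its \emph{slope} is $u=\val(\delta_1(p))=-\val(\delta_2(p))>0$. With $\chi=x|x|$, put
\[
B_1=\Ind(\delta_2\otimes\delta_1\chi^{-1}),\qquad B_2=\Ind(\delta_1\otimes\delta_2\chi^{-1}),\qquad \delta=\delta_1\delta_2^{-1}\chi^{-1}.
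\]
We call the triangulation \emph{special} if $\delta=x^n$ for some $n\in\mathbb{N}$. Emerton \cite{E06} conjectured an exact sequence
\begin{equation}\label{emerton}
0\lra\Sigma\lra\Pi_\an\lra B_2\lra0,
\end{equation}
in which $\Sigma=B_1$ in the non-special case, and $\Sigma$ differs from $B_1$ by finite dimensional pieces in the special case. Liu, Xie and Zhang \cite{LXZ} proved this for $p>2$ and $V$ non-exceptional, and Colmez \cite{C14} proved it in general; see also \cite{Dos}. For arbitrary $V$, Colmez \cite{C10b} described $\Pi_\an$ in terms of $(\varphi,\Gamma)$-modules. Colmez and Dospinescu \cite{CD} refined this to each sufficiently small radius of analyticity, and showed that $\Pi$ is the universal unitary completion of $\Pi_\an$.

At the other end, Berger--Breuil \cite{BB}, Colmez \cite{C10a} and Pa\v{s}k\=unas \cite{P09} realized $\Pi$ as a quotient of the induced representation of class $\C^u$ which completes $B_1$. We do not know of an earlier description of any intermediate class, such as the $\C^1$-vectors.

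\subsection*{Vectors of prescribed regularity}
A \emph{gauge} is a germ at $0^+$ of a convex real function $\ka(s)$, taken modulo bounded functions. Put $\hk(y)=\inf_s(\ka(s)+sy)$, where $s$ runs over a small interval $(0,s_0]$. A vector of $\Pi$ is \emph{of class $\C^\ka$} if the Mahler coefficients of its orbit map are $o(p^{-\hk})$; see \S\ref{s:gauges} for the precise definition. These vectors form a Banach space $\Pi^\ka$, and each principal series $B$ has a corresponding completion $B^\ka$. Put
\[
\ell(s)=\log_p(1/s).
\]
The gauge $r\ell$ defines the class $\C^r$, and the gauges $s^{-a}$ with $a>0$ define Gevrey classes. We have $\Pi^0=\Pi$ and $\bigcap_\ka\Pi^\ka=\Pi_\an$. Our first result extends Theorem \ref{liu} to all of these classes.

\begin{theorem}[Theorem \ref{t:cris}]\label{A}
Let $V=V_{\alpha,\beta}$ with $\alpha\neq\beta$. For every gauge $\ka$ there is a natural topological isomorphism
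\[
\big(A(\alpha)^{\ka+u_\alpha\ell}\oplus A(\beta)^{\ka+u_\beta\ell}\big)\big/\,\overline{\pi(\beta)}\ \cong\ \Pi^\ka ,
\]
where $\pi(\beta)$ is embedded by $f\mapsto(If,-f)$ and the bar denotes closure.
\end{theorem}

The case $\ka=0$ is essentially in \cite{BB}. Taking duals and then the union over all $\ka$ gives back Theorem \ref{liu}. Our second result concerns all trianguline $V$, including the exceptional and the semistable ones. For an unbounded gauge $\theta$, let $\DD_\theta$ be the closure of the span of the Dirac masses in the dual of $B_1^\theta$, twisted so as to have the same central character as $\Pi$.

\begin{theorem}[Theorems \ref{t:above}, \ref{t:converse} and \ref{t:below}]\label{B}
Let $V$ have a triangulation of slope $u$, and let $\ka$ be a gauge. The inclusion $\Sigma\subset\Pi_\an$ extends to a continuous map $\Sigma^{\ka+u\ell}\to\Pi^\ka$.
\begin{enumerate}
\item[(i)] This map is a closed embedding if and only if $\ka-u\ell$ is a gauge. In that case \eqref{emerton} extends to an exact sequence
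\[
0\lra\Sigma^{\ka+u\ell}\lra\Pi^\ka\lra B_2^{\ka-u\ell}\lra0 .
\]
\item[(ii)] If $u\ell-\ka$ is an unbounded gauge, there is a $G$-equivariant exact sequence
\[
0\lra\DD_{u\ell-\ka}\lra\Sigma^{\ka+u\ell}\lra\Pi^\ka\lra0 .
\]
In the non-special case, the first map sends the Dirac mass at $a\in\Q$ to the function $\delta(x-a)$.
\end{enumerate}
\end{theorem}

In particular, the $\C^r$-vectors are given for every $r\geq0$ by one of the two exact sequences of $G$-representations
\begin{align*}
0\lra\Sigma^{\C^{r+u}}\lra\Pi^{\C^r}\lra B_2^{\C^{r-u}}\lra0&\qquad(r\geq u),\\
0\lra\DD_{(u-r)\ell}\lra\Sigma^{\C^{r+u}}\lra\Pi^{\C^r}\lra0&\qquad(r<u).
\end{align*}
For $r=0$, the second sequence identifies the subspace of relations of \cite{BB,C10a}, which is defined there as a closure, with a space of distributions.

Every gauge lying in a Hardy field containing $\ell$ falls under (i) or (ii). For the remaining, oscillating, gauges we have the explicit answer of Theorem \ref{A} in the crystabelian case. In the other cases, and for non-trianguline $V$, we only describe $\Pi^\ka$ in terms of $(\varphi,\Gamma)$-modules (Theorem \ref{t:coord}). We give two applications.

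\begin{corollary}[Corollary \ref{c:dense} and Proposition \ref{p:univ}]
\begin{enumerate}
\item[(i)] Let $V$ be crystabelian or semistable with Hodge--Tate weights $(0,k-1)$, $k\geq2$. The locally algebraic vectors are dense in $\Pi^{\C^r}$ if and only if $r$ is less than the slope of every triangulation of $V$.
\item[(ii)] For every $V$, the space $\Pi^{\C^r}$ is the universal completion of $\Pi_\an$ among Banach space representations of growth $r$.
\end{enumerate}
\end{corollary}

The results on locally analytic vectors recalled above are inputs to our proofs. We first show that the regularity of a vector can be read off from the Laurent coefficients of a lift to Colmez's module $D\boxtimes\P$; this is the counterpart for gauges of \cite[Th\'eor\`eme 0.10]{CD}. We then split the triangulation almost orthogonally on each annulus of a sequence approaching the boundary of the unit disc. Theorem \ref{B} becomes a Cousin problem with bounds, in which convexity plays the part of subharmonicity in H\"ormander's estimates. The use of iterates of $\varphi$ to split the triangulation, and the appearance of the functions $\delta(x-a)$, go back to Colmez \cite{C10a,C14}. Gauges are modelled on the weights of Beurling and Bj\"orck in real analysis.

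\section*{Notation and conventions}
We normalize $\val(p)=1$, and $\varpi$ is a uniformizer of $L$. Norms are written additively, as valuations. The letter $C$ denotes a constant which may change from line to line. Duals are continuous duals. Put $K=\mathrm{GL}_2(\Z)$, $K_m=1+p^m\mathrm{M}_2(\Z)$ and
\[
n^+(a)=\mat1a01,\quad n^-(a)=\mat10a1,\quad w=\mat0110,\quad \tau=\mat p001,\quad\eta=w\tau .
\]
Then $\P(\Q)$ is the disjoint union of $\Z$ and $\eta\Z$, and $\eta\, n^+(a)=n^-(pa)\,\eta$. The correspondence is normalized so that $\Pi$ has central character $\omega=\chi^{-1}\det V$.

Let $\r$ be the Robba ring over $L$, let $\r^+=\r\cap L[[T]]$, and let $t=\log(1+T)$. For $F=\sum F_jT^j$ put $\res(F)=F_{-1}$ and $v_s(F)=\inf_j(\val(F_j)+js)$. We say that $F$ \emph{converges on $(0,s_0]$} if it converges for $0<\val(T)\leq s_0$. On such series $v_s$ is a multiplicative valuation, it is continuous and concave in $s\in(0,s_0]$, and $v_{s/p}(\varphi F)=v_s(F)$ for $s\leq\min(s_0,1)$.

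\section{Regularity classes}
This section fixes the function spaces and records the duality argument through which all our exact sequences are obtained.

\subsection{Gauges}\label{s:gauges}
Fix a small $s_0\in(0,1)$. A gauge has a representative on $(0,s_0]$ which is convex, non-increasing and zero at $s_0$: subtract a supporting line at a point close to $0$, and extend by zero to the right of that point. We use such a representative. The function
\[
\hk(y)=\inf_{0<s\leq s_0}(\ka(s)+sy)\qquad(y\in\mathbb{R})
\]
is non-decreasing and $s_0$-Lipschitz. It equals $s_0y$ for $y\leq0$, and it is $o(y)$ as $y\to+\infty$. Changing the representative or $s_0$ changes $\hk$ by a bounded function on $y\geq0$. For $\ka=r\ell$ we have $\hk(y)=r\log_p y+O(1)$ for $y\geq1$.

Put $\ka'(s)=\ka(s/p)$, so that $\hat{\ka'}(y)=\hk(py)+O(1)$ for $y\geq0$. We call $\ka$ \emph{moderate} if $\ka'=\ka$ as gauges; this holds for $r\ell$.

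Let $h_1,\dots,h_4$ be the ordered basis of the uniform group $K_2$ formed by $n^+(p^2)$, $n^-(p^2)$, $\mat{1+p^2}001$ and $\mat100{1+p^2}$. For $\nu\in\mathbb{N}^4$ put $\mathbf{b}^\nu=\prod(h_i-1)^{\nu_i}$. The vectors $\mathbf{b}^\nu x$ are the Mahler coefficients of the orbit map of $x\in\Pi$. Writing $v_\Pi$ for a $G$-invariant valuation on $\Pi$, we define
\[
\Pi^\ka=\{x\in\Pi:\ v_\Pi(\mathbf{b}^\nu x)-\hk(p^2|\nu|)\to\infty\},\qquad v^\ka(x)=\inf_\nu\big(v_\Pi(\mathbf{b}^\nu x)-\hk(p^2|\nu|)\big).
\]
This is a Banach space. Replacing $\hk(y)$ by $r_by$, with $r_b=1/(p^{b-1}(p-1))$, gives the Banach space $(\Pi^{(b)},v^{(b)})$ of \cite{CD}. By Amice's theorem, $\Pi_\an=\varinjlim\Pi^{(b)}$. Hence $\Pi_\an$ embeds continuously in every $\Pi^\ka$.

\subsection{Principal series}
Let $\C^\ka(\Z)$ be the space of $f=\sum a_n\binom xn$ with $\val(a_n)-\hk(n)\to\infty$, with the valuation $v^\ka(f)=\inf(\val(a_n)-\hk(n))$. For $\ka=r\ell$ it is the usual space $\C^r(\Z)$. Colmez's transform
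\[
\Col(F)(x)=\res\big((1+T)^{-x-1}F\big)
\]
identifies $\r/\r^+$ with the space $\LA(\Z)$ of locally analytic functions, and sends $T^{-n-1}$ to $\binom{-x-1}{n}$. The passage from $\binom xn$ to $\binom{-x-1}n$ is triangular and invertible over $\mathbb{Z}$, so either basis computes $v^\ka$. Therefore
\begin{equation}\label{col}
v^\ka(\Col F)\geq v_s(F)-\ka(s)\qquad(0<s\leq s_0).
\end{equation}

We say that $g\in\r$ \emph{has order $\ka$} if $v_s(g)+\ka(s)$ is bounded below near $s=0$. For $g\in\r^+$ we have
\begin{equation}\label{order}
\inf_{0<s\leq s_0}(v_s(g)+\ka(s))=\inf_{n\geq0}(\val(g_n)+\hk(n)).
\end{equation}
The continuous forms on $\LA(\Z)$ are the maps $\Col(F)\mapsto\res(gF)$ with $g\in\r^+$. Such a form extends to $\C^\ka(\Z)$ exactly when $g$ has order $\ka$, and \eqref{order} is then its dual valuation.

We view $B=\Ind(\chi_1\otimes\chi_2)$ as a space of functions on $\Q$, with
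\[
\big(\mat abcd f\big)(x)=\chi_1(ad-bc)\,(\chi_2\chi_1^{-1})(a-cx)\,f\Big(\frac{dx-b}{a-cx}\Big).
\]
Then $B=\LA(\Z)\oplus\eta\,\LA(\Z)$, and we put
\[
B^\ka=\C^\ka(\Z)\oplus\eta\,\C^{\ka'}(\Z).
\]
The gauge $\ka'$ appears because $\eta\Z=w(p\Z)$. For $\ka=r\ell$ this is the induced representation of class $\C^r$.

If $\ka$ is moderate, $G$ acts on $B^\ka$ by bounded operators. To see this, let $B_h$ be the Banach space of functions analytic on the discs of radius $p^{-h}$ of both charts. By Amice's inequalities \cite[Proposition 3.11]{Liu}, the dual valuation of a form on $B^\ka$ is, up to $O(1)$, the infimum over $h$ of $\ka(p^{-h})$ plus its valuation on $B_h$. A given element of $G$ maps $B_h$ to $B_{h+d}$ for some $d$, with norm bounded independently of large $h$.

\subsection{Duality}
\begin{lemma}\label{l:dual}
Let $E_1\to E_2\to E_3$ be a complex of linear maps between seminormed $L$-vector spaces. Suppose that the transposes take continuous forms to continuous forms, and that $0\to E_3^*\to E_2^*\to E_1^*\to0$ is exact. Then the maps are continuous, and the sequence of separated completions $0\to\widehat E_1\to\widehat E_2\to\widehat E_3\to0$ is exact.
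\end{lemma}
\begin{proof}
Since $L$ is discretely valued, the Hahn--Banach theorem holds and weakly bounded sets are bounded. So the maps are continuous. If a map of Banach spaces has a surjective transpose, this transpose is open, and the map is a closed embedding by Hahn--Banach. Apply this to $\widehat E_1\to\widehat E_2$, and then to $\widehat E_2/\widehat E_1\to\widehat E_3$. The latter map also has dense image, because its transpose is injective.
\end{proof}

\section{$p$-adic local Langlands correspondence and regularity}
In this section $V$ is any absolutely irreducible representation of dimension $2$. We compute $\Pi^\ka$ and its dual in terms of the $(\varphi,\Gamma)$-module of $V$.

\subsection{Colmez's construction}
Let $D$, $D^\dagger$ and $D_\rig$ be the $(\varphi,\Gamma)$-modules of $V$ over $\mathcal{E}$, $\mathcal{E}^\dagger$ and $\r$, and let $D_0\subset D$ be the lattice given by a stable lattice of $V$. Each of them is the module of sections over $\Z$ of a $G$-equivariant sheaf on $\P(\Q)$ with central character $\omega$ \cite{C10b,CD}. On these sections $n^+(a)$ acts by $(1+T)^a$ for $a\in\Z$, and $\tau$ acts by $\varphi$. The modules of global sections are
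\[
Y_0=D_0\oplus\eta D_0,\quad Y=D\oplus\eta D,\quad Y^\dagger=D^\dagger\oplus\eta D^\dagger,\quad X=D_\rig\oplus\eta D_\rig ,
\]
and $G$ acts continuously on them. Put $D_\rig^\vee=\mathrm{Hom}_\r(D_\rig,\r)$, and call $\lambda\in D_\rig^\vee$ \emph{bounded} if $\lambda(D^\dagger)\subset\mathcal{E}^\dagger$.

\begin{theorem}[Colmez, Colmez--Dospinescu]\label{t:CD}
\begin{enumerate}
\item[(i)] There are continuous $G$-equivariant surjections $Y\to\Pi$ and $X\to\Pi_\an$, both written $z\mapsto[z]$, which agree on $Y^\dagger$. The inverse image of $\Pi_\an$ in $Y$ is $Y^\dagger$.
\item[(ii)] For $b$ large, $\Pi^{(b)}$ is a Banach space representation of $K$, and it is the image of $D^{(0,r_b]}\boxtimes\P=D^{(0,r_b]}\oplus\eta D^{(0,r_{b-1}]}$.
\item[(iii)] For $\mu\in\Pi_\an^*$ there are unique $\lambda_\mu,\lambda'_\mu\in D^\vee_\rig$ with
\[
\mu([y+\eta y'])=\res\big(\lambda_\mu(y)+\lambda'_\mu(y')\big)\qquad(y,y'\in D_\rig).
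\]
Every element of $D_\rig^\vee\times D_\rig^\vee$ is the sum of a pair $(\lambda_\mu,\lambda'_\mu)$ and a pair of bounded forms.
\end{enumerate}
\end{theorem}

See \cite[Th\'eor\`eme V.2.20]{C10b} and \cite[0.8--0.11]{CD}. The last assertion of (iii) is the surjectivity of $\check D^\dagger\boxtimes\P\to(\check D_\rig\boxtimes\P)/\Pi_\an^*$, where $\check D$ is the Tate dual, rewritten by means of Colmez's pairing; compare \cite[Theorem 3.10]{Liu}. From now on $v_\Pi$ is the quotient valuation defined by $Y_0$.

Fix a basis $f_1,f_2$ of the module $D_0^{\dagger,b}$ of \cite[\S II.2]{CD}, for all large $b$. It is a basis of $D_0$, of $D^\dagger$ and of $D_\rig$. We extend $v_s$ to $D_\rig$ and to $D_\rig^\vee$ by taking the minimum over the coordinates in this basis and in its dual. Convergence on $(0,s_0]$ and order $\ka$ are also understood coordinatewise.

A \emph{monomial} is an element $\eps=T^{-n}f_i$, of degree $n$, or $\eps=\eta T^{-n}f_i$, of degree $pn$, where $n\in\mathbb{Z}$. Every $z\in Y$ has a unique expansion $z=\sum a_\eps\eps$, with $a_\eps$ bounded and $a_\eps\to0$ as $\deg\eps\to+\infty$. We have $[z]=\sum a_\eps[\eps]$ in $\Pi$; if $z\in Y^\dagger$, this holds in $\Pi_\an$. Put $\deg^+\eps=\max(\deg\eps,0)$.

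\begin{lemma}\label{l:mono}
\begin{enumerate}
\item[(i)] For every large $b$ there is $C_0\geq0$ such that $v^{(b)}(g[\eps])\geq-r_b\deg\eps-C_0$ for all monomials $\eps$ and all $g\in K$.
\item[(ii)] There is $c\geq0$ such that $v_\Pi([z])=0$ whenever $z\in Y_0$ has a unit coefficient in some degree $>c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $K$ acts continuously on $\Pi^{(b)}$, we may take $g=1$. The series $\sum_{\deg\eps\geq0}a_\eps\eps$ with $\val(a_\eps)-r_b\deg\eps\to\infty$ form a Banach space, which maps to $\Pi^{(b)}$ by Theorem \ref{t:CD}(ii). This map is continuous by the closed graph theorem, which settles the case $\deg\eps\geq0$.

For $n\geq0$, the vectors $\mathbf{b}^\nu[T^nf_i]$ are the Mahler coefficients of the locally analytic function $(h,a)\mapsto h\,n^+(a)[f_i]$ on $K_2\times\Z$. Their valuations therefore grow at least linearly in $|\nu|+n$. The same holds for $\mathbf{b}^\nu[\eta T^nf_i]$. This gives the estimate in negative degrees once $b$ is large.

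(ii) The kernel $M$ of $Y\to\Pi$ is a $p$-adic Banach space contained in $Y^\dagger$. It is the union over $N\geq1$ of the closed submodules defined by $\val(a_\eps)\geq N^{-1}\deg\eps-N$ for $\deg\eps\geq0$. By Baire's theorem one of them contains $p^j(M\cap Y_0)$ for some $j$. So there is $c$ such that the elements of $M\cap Y_0$ have no unit coefficient in degree $>c$. Finally, if $z\in Y_0$ and $v_\Pi([z])>0$, then $z\in(M\cap Y_0)+\varpi Y_0$.
\end{proof}

Fix a large $b$ and put $\rho=r_b$. As also $v_\Pi([\eps])\geq0$, we have
\begin{equation}\label{mono}
v_\Pi(\mathbf{b}^\nu g[\eps])\geq\rho\max(0,\,p^2|\nu|-\deg\eps)-C_0\qquad(g\in K).
\end{equation}
Choose $A>0$ with $(\rho A-1)\val(\varpi)>\rho(c+p^2)+C_0$, and take $s_0<\min(\rho,1/2A)$. The coefficient of $T^{n-1}$ in $\lambda_\mu(f_i)$ is $\mu([T^{-n}f_i])$, and similarly for $\lambda'_\mu$. So Lemma \ref{l:mono}(i) shows that all the $\lambda_\mu$ and $\lambda'_\mu$ converge on $(0,s_0]$.

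\subsection{Vectors of class $\C^\ka$}
\begin{theorem}\label{t:coord}
Let $\ka$ be a gauge.
\begin{enumerate}
\item[(i)] We have $v^\ka(g[\eps])\geq-\hk(\deg\eps)-C_0$ for all monomials $\eps$ and all $g\in K$.
\item[(ii)] Let $z=\sum a_\eps\eps\in Y$. Then $[z]\in\Pi^\ka$ if and only if $\val(a_\eps)-\hk(\deg\eps)\to\infty$ as $\deg\eps\to+\infty$. In that case $\sum a_\eps[\eps]$ converges in $\Pi^\ka$.
\item[(iii)] There is $C$ such that every $x\in\Pi^\ka$ has a lift $z$ with $\val(a_\eps)-\hk(\deg^+\eps)\geq v^\ka(x)-C$ for all $\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assertion (i) follows from \eqref{mono} and the inequality $\hk(y)\leq\hk(d)+s_0\max(0,y-d)$. It implies the sufficiency and the convergence in (ii). Two lifts of one vector differ by an element of $Y^\dagger$, and such elements satisfy the condition in (ii). It remains to find, for $x\in\Pi^\ka$ with $v_\Pi(x)=0$, one lift satisfying both that condition and (iii).

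Take any lift $z\in Y_0$. For $a_\eps\neq0$ put $m_\eps=\val(a_\eps)$ and $n_\eps=\deg^+\eps$. Call $\eps$ \emph{extremal} if it maximizes $n-Am$ among the monomials $\eps'$ with $m_{\eps'}\leq m_\eps$.

Let $\eps$ be extremal with $n_\eps>c$, and choose $j\geq0$ with $c<n_\eps-p^2j\leq c+p^2$. Let $h=n^+(p^2)$ if $\eps\in D$, and $h=n^-(p^2)$ if $\eps\in\eta D$. We claim that
\begin{equation}\label{lead}
v_\Pi((h-1)^jx)=m_\eps .
\end{equation}
Write $z=z'+z''$, where $z'$ collects the terms with $m_{\eps'}<m_\eps$. The element $h$ preserves $D_0$ and $\eta D_0$. Modulo $\varpi$, the operator $h-1$ acts on the summand containing $\eps$ by lowering degrees by $p^2$. So $(h-1)^jz''/a_\eps\in Y_0$ has a unit coefficient in degree $n_\eps-p^2j>c$, and $v_\Pi((h-1)^j[z''])=m_\eps$ by Lemma \ref{l:mono}(ii). For a term of $z'$, extremality gives $n_\eps-n_{\eps'}\geq A(m_\eps-m_{\eps'})$. By \eqref{mono},
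\begin{align*}
v_\Pi\big(a_{\eps'}(h-1)^j[\eps']\big)&\geq m_{\eps'}+\rho(n_\eps-n_{\eps'})-\rho(c+p^2)-C_0\\
&\geq m_\eps+(\rho A-1)(m_\eps-m_{\eps'})-\rho(c+p^2)-C_0>m_\eps .
\end{align*}
This proves \eqref{lead}.

Put $\Delta_\eps=m_\eps-\hk(n_\eps)$. For extremal $\eps$, \eqref{lead} shows that $\Delta_\eps\geq v^\ka(x)-c-p^2$; this is also true if $n_\eps\leq c$, since $v^\ka(x)\leq0$. It shows as well that $\Delta_\eps\to\infty$ as $n_\eps\to\infty$ through extremal monomials.

Now let $\eps$ be arbitrary. Only finitely many pairs $(n_{\eps'},m_{\eps'})$ have $m_{\eps'}\leq m_\eps$; let $\eps^*$ maximize $n-Am$ among them. Then $\eps^*$ is extremal, and $n_\eps\leq n_{\eps^*}+A(m_\eps-m_{\eps^*})$. Since $s_0A\leq\frac12$, we get
\[
\Delta_\eps\geq\Delta_{\eps^*}+\tfrac12(m_\eps-m_{\eps^*}).
\]
This gives (iii). If $\Delta_\eps$ stays bounded along a sequence, then so do $\Delta_{\eps^*}$ and $m_\eps-m_{\eps^*}$, hence $n_{\eps^*}$, hence $n_\eps$. This gives the condition in (ii).
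\end{proof}

In particular $\Pi_\an$ is dense in $\Pi^\ka$, and $K$ acts on $\Pi^\ka$ by bounded operators. The element $\eta$ permutes the monomials up to units, multiplying or dividing degrees by $p$. So $G$ acts on $\Pi^\ka$ if $\ka$ is moderate, and then any continuous extension of an equivariant map between our spaces is equivariant.

\begin{corollary}\label{c:dual}
A form $\mu\in\Pi_\an^*$ extends to $\Pi^\ka$ if and only if $\lambda_\mu$ has order $\ka$ and $\lambda'_\mu$ has order $\ka'$. If $\mu\in(\Pi^\ka)^*$ has dual valuation at least $m$, then
\[
v_s(\lambda_\mu)\geq m-\ka(s)-C\qquad(0<s\leq s_0),
\]
with $C$ independent of $\mu$.
\end{corollary}
\begin{proof}
The necessity and the estimate follow from Theorem \ref{t:coord}(i), as the coefficients of $\lambda_\mu$ and $\lambda'_\mu$ are the numbers $\mu([\eps])$. Conversely, the two order conditions give $\val(\mu([\eps]))\geq-\hk(\deg^+\eps)-C$. If $x\in\Pi_\an$, the lift in Theorem \ref{t:coord}(iii) lies in $Y^\dagger$. So $\mu(x)=\sum a_\eps\mu([\eps])$ has valuation at least $v^\ka(x)-C$.
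\end{proof}

\section{Trianguline representations}
We now fix a triangulation of $D_\rig$ of slope $u$. Let $e_1$ and $e_2$ be the standard bases of $\r(\delta_1)$ and $\r(\delta_2)$. Let $q\in D_\rig^\vee$ be the form such that $y\in D_\rig$ has image $q(y)e_2$ in $\r(\delta_2)$.

\subsection{Locally analytic vectors}
We need \eqref{emerton} in the following precise form. It is given by \cite[Th\'eor\`emes 0.7 and 4.6]{C14} and their proofs; see also \cite[\S\S5--6]{LXZ} and \cite[Corollaire 1.4]{Dos}.

\begin{theorem}[Colmez, Liu--Xie--Zhang]\label{t:tri}
\begin{enumerate}
\item[(i)] The subspace $X_1=\r e_1\oplus\eta\r e_1$ of $X$ is $G$-stable. In $X/X_1$, the subspace $\r^+e_2\oplus\eta\r^+e_2$ is $G$-stable and isomorphic to $B_1^*\otimes(\omega\circ\det)$. Here $ge_2$ corresponds to the distribution on $\Z$ with Amice transform $g$.
\item[(ii)] There are continuous $G$-equivariant maps $\iota:B_1\to\Pi_\an$ and $\pr:\Pi_\an\to B_2$ such that
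\[
\iota(\Col F)=[Fe_1],\qquad\pr([y])=\Col(q(y))\qquad(F\in\r,\ y\in D_\rig).
\]
The map $\pr$ is surjective, and its kernel $\Sigma$ contains $\iota(B_1)$.
\item[(iii)] In the non-special case $\iota$ is an isomorphism onto $\Sigma$. If $\delta=x^n$, the kernel of $\iota$ is the space of polynomials of degree $\leq n$, and $\iota(B_1)$ has codimension $n+1$ in $\Sigma$.
\end{enumerate}
\end{theorem}

These are maps of admissible locally analytic representations, so they are strict with closed image. We define $\Sigma^\ka$ to be the pushout $B_1^\ka\oplus_{B_1}\Sigma$. It equals $B_1^\ka$ in the non-special case. In general it is a Banach space in which $\Sigma$ is dense and $B_1^\ka/\ker\iota$ has finite codimension. Theorem \ref{t:tri} has the following consequences for $\mu\in\Pi_\an^*$.
\begin{enumerate}
\item[(a)] The series $\lambda_\mu(e_1)$ and $\lambda'_\mu(e_1)$ lie in $\r^+$, and they are the two components of $\mu\circ\iota$. So $\mu|_\Sigma$ extends to $\Sigma^\ka$ if and only if they have orders $\ka$ and $\ka'$. Every element of $(\Sigma^\ka)^*$ arises in this way, by Hahn--Banach.
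\item[(b)] The forms vanishing on $\Sigma$ correspond to the pairs $(gq,g'q)$ with $g,g'\in\r^+$. Here $(g,g')$ is the element of $B_2^*$ from which the form comes.
\end{enumerate}

\subsection{Splitting the triangulation on annuli}
We write $z_1\wedge z_2\in\r$ for the determinant in the basis $f_1,f_2$.

\begin{lemma}\label{l:cramer}
Let $z_1,z_2\in D_\rig$ and $\lambda\in D^\vee_\rig$ converge on $(0,s]$. Suppose that $v_s(z_i)\geq-c_i$ for $i=1,2$, and that $v_s(z_1\wedge z_2)\leq-c_1-c_2+C$. Then
\[
0\leq\min_{i}\big(v_s(\lambda(z_i))+c_i\big)-v_s(\lambda)\leq C .
\]
\end{lemma}
\begin{proof}
The first inequality is clear. For the second, apply $v_s$ to the identity $(z_1\wedge z_2)\lambda(f_j)=(f_j\wedge z_2)\lambda(z_1)+(z_1\wedge f_j)\lambda(z_2)$.
\end{proof}

Choose $\hat e_0\in D_\rig$ with $q(\hat e_0)=1$. Shrink $s_0$ so that the matrix of $(e_1,\hat e_0)$, the matrix of $\varphi$ and their inverses converge on $(0,s_0]$. Put
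\[
s_n=p^{-n}s_0,\qquad I_n=[s_{n+1},s_n],\qquad\hat e_n=\delta_2(p)^{-n}\varphi^n(\hat e_0).
\]
Then $\hat e_n$ converges on $(0,s_n]$ and $q(\hat e_n)=1$. For $n\geq1$ we can write $\hat e_n-\hat e_{n-1}=H_ne_1$, with $H_n$ convergent on $(0,s_n]$.

\begin{proposition}\label{p:split}
The following hold uniformly in $n\geq0$, in $s\in I_n$, and in $\lambda\in D_\rig^\vee$ convergent on $(0,s]$:
\begin{gather}
v_s(e_1)=-un+O(1),\qquad v_s(q)=-un+O(1),\qquad v_{s_n}(H_n)\geq2un-C,\label{sizes}\\
v_s(\lambda)=\min\big(v_s(\lambda(e_1))+un,\ v_s(\lambda(\hat e_n))-un\big)+O(1).\label{split}
\end{gather}
\end{proposition}
\begin{proof}
Since $D_0$ is \'etale, the matrix of $\varphi$ and its inverse have integral coefficients. An integral series $F$ satisfies $v_s(F)\geq(s/s_0)v_{s_0}(F)$. Hence $|v_{s/p}(\varphi z)-v_s(z)|\leq Cs$ for $z\in D_\rig$ convergent on $(0,s]$. Summing a geometric series gives
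\[
v_{s/p^n}(\varphi^nz)=v_s(z)+O(1).
\]
As $v_s(e_1)$ and $v_s(\hat e_0)$ are bounded on $I_0$, we obtain $v_s(e_1)=-un+O(1)$ and $v_s(\hat e_n)=un+O(1)$ on $I_n$. The bound for $H_n$ follows, since $s_n\in I_{n-1}\cap I_n$.

The series $e_1\wedge\hat e_n=e_1\wedge\hat e_0$ is invertible on $(0,s_0]$. Its valuation is thus both concave and convex in $s$, hence bounded. Lemma \ref{l:cramer} now gives \eqref{split}. Taking $\lambda=q$ gives the estimate for $q$.
\end{proof}

Note that $\ell(s)=n+O(1)$ on $I_n$. For $\lambda\in D_\rig^\vee$ and $n$ large we put $y_n=\lambda(\hat e_n)$. By \eqref{split}, the form $\lambda$ has order $\ka$ if and only if $\lambda(e_1)$ has order $\ka+u\ell$ and
\begin{equation}\label{crit}
v_s(y_n)\geq u\ell(s)-\ka(s)-C\qquad(s\in I_n,\ n\gg0).
\end{equation}
Together with Corollary \ref{c:dual} and (a), this shows that restriction maps $(\Pi^\ka)^*$ to $(\Sigma^{\ka+u\ell})^*$. So the inclusion of $\Sigma$ extends to a continuous map $\Sigma^{\ka+u\ell}\to\Pi^\ka$, as in the proof of Lemma \ref{l:dual}.

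Suppose now only that $\lambda$ converges on $(0,s_0]$ and that $\lambda(e_1)$ has order $\ka+u\ell$. Put $d_0=y_0$ and $d_n=y_n-y_{n-1}=H_n\lambda(e_1)$. By \eqref{sizes},
\begin{equation}\label{jump}
v_{s_n}(d_n)\geq u\ell(s_n)-\ka(s_n)-C\qquad(n\geq0).
\end{equation}
Replacing $\lambda$ by $\lambda-gq$ replaces each $y_n$ by $y_n-g$. The problem in the next section is to choose $g\in\r^+$ so that \eqref{crit} holds. We write $y_{n,j}$ and $d_{n,j}$ for the coefficients of $T^j$ in $y_n$ and $d_n$.

\section{Determination of the vectors of class $\C^\ka$}
This section contains the proofs of Theorems \ref{A} and \ref{B}.

\subsection{The crystabelian case}
Let $V=V_{\alpha,\beta}$ with $\alpha\neq\beta$. Then $D_\rig$ has two triangulations, with parameters $(x^{k-1}\beta,\alpha)$ and $(x^{k-1}\alpha,\beta)$ and slopes $u_\alpha$ and $u_\beta$. Their representations $B_1$ are $A(\alpha)$ and $A(\beta)$. We mark the objects attached to them by $\alpha$ and $\beta$. The generators can be normalized so that $q_\alpha(e_1^\beta)=t^{k-1}$; see \cite{C08} or \cite[\S2.3]{Dos}.

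We first recall how Theorem \ref{liu} follows, for every $p$, from Theorem \ref{t:tri}. The first triangulation is not special, as $2u_\alpha>k-2$. On $\LA(\Z)$ the map $\pr_\alpha\circ\iota_\beta$ is $(-d/dx)^{k-1}$. It is therefore surjective on $A(\beta)$, with kernel $\pi(\beta)$. So $\iota_\beta=\iota_\alpha\circ I$ on $\pi(\beta)$ for a nonzero equivariant map $I$, which is the intertwining operator up to a scalar. Thus $\iota_\alpha+\iota_\beta$ is surjective, with kernel $\{(If,-f):f\in\pi(\beta)\}$.

\begin{theorem}\label{t:cris}
For every gauge $\ka$, the map $\iota_\alpha+\iota_\beta$ extends to a continuous surjection $A(\alpha)^{\ka+u_\alpha\ell}\oplus A(\beta)^{\ka+u_\beta\ell}\to\Pi^\ka$, whose kernel is the closure of $\{(If,-f):f\in\pi(\beta)\}$.
\end{theorem}
\begin{proof}
Let $E$ be the quotient of the source by this closure. The map $\Pi_\an\to E$ has dense image, so $E$ is the completion of $\Pi_\an$ for a seminorm. Its dual consists of the $\mu\in\Pi_\an^*$ such that $\lambda_\mu(e_1^\alpha)$ has order $\ka+u_\alpha\ell$ and $\lambda_\mu(e_1^\beta)$ has order $\ka+u_\beta\ell$, and such that the same holds for $\lambda'_\mu$ and $\ka'$.

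We have $v_s(t)=-\ell(s)+O(1)$, so $v_s(e_1^\alpha\wedge e_1^\beta)=-(u_\alpha+u_\beta)\ell(s)+O(1)$. By \eqref{sizes} and Lemma \ref{l:cramer}, every $\lambda\in D^\vee_\rig$ satisfies
\[
v_s(\lambda)=\min\big(v_s(\lambda(e_1^\alpha))+u_\alpha\ell(s),\ v_s(\lambda(e_1^\beta))+u_\beta\ell(s)\big)+O(1)
\]
for small $s$. Corollary \ref{c:dual} now gives $E^*=(\Pi^\ka)^*$. Apply Lemma \ref{l:dual} to the identity of $\Pi_\an$, with $E_3=0$.
\end{proof}

\subsection{Above the slope}
We return to an arbitrary triangulation.

\begin{theorem}\label{t:above}
If $\theta=\ka-u\ell$ is a gauge, then \eqref{emerton} extends to an exact sequence of Banach spaces $0\to\Sigma^{\ka+u\ell}\to\Pi^\ka\to B_2^{\theta}\to0$.
\end{theorem}
\begin{proof}
We check the hypotheses of Lemma \ref{l:dual}. By \eqref{sizes}, the form $gq$ has order $\ka$ if and only if $g$ has order $\theta$. So by (b), the kernel of $(\Pi^\ka)^*\to(\Sigma^{\ka+u\ell})^*$ is $(B_2^\theta)^*$.

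For the surjectivity, let $\mu\in\Pi_\an^*$ be such that $\mu|_\Sigma$ extends to $\Sigma^{\ka+u\ell}$, and put $\lambda=\lambda_\mu$. We shall find $g\in\r^+$ such that $\lambda-gq$ has order $\ka$. The same argument applies to $\lambda'_\mu$ and $\ka'$, and (b) then finishes the proof.

Take $\theta$ convex and non-increasing, and put $W_j(s)=\theta(s)+js$. By \eqref{jump} we have $\val(d_{i,j})\geq-W_j(s_i)-C$. We need
\begin{equation}\label{want}
\val(y_{n,j}-g_j)\geq-W_j(s)-C\qquad(s\in I_n,\ j\in\mathbb{Z}).
\end{equation}
For $j<0$ we take $g_j=0$. Then $W_j$ is non-increasing and $y_{n,j}=\sum_{i\leq n}d_{i,j}$, which gives \eqref{want}.

For $j\geq0$ the function $W_j$ is bounded below. Choose $\sigma\in(0,s_0]$ with $W_j(\sigma)\leq\inf W_j+1$, say $\sigma\in I_m$, and take $g_j=y_{m,j}$. Up to sign, $y_{n,j}-g_j$ is a sum of terms $d_{i,j}$ with $s_i$ between $s$ and $\sigma$. For these, convexity gives
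\[
W_j(s_i)\leq\max(W_j(s),W_j(\sigma))\leq W_j(s)+1 .
\]
This proves \eqref{want}. It shows in particular that $v_s(g)>-\infty$ for all $s\in(0,s_0]$, so $g=\sum g_jT^j$ lies in $\r^+$.
\end{proof}

\begin{theorem}\label{t:converse}
If $\Sigma^{\ka+u\ell}\to\Pi^\ka$ is a closed embedding, then $\ka-u\ell$ is a gauge.
\end{theorem}
\begin{proof}
Put $\theta=\ka-u\ell$. We first establish a lifting property: there is $C$ such that, if $F$ converges on $(0,s_0]$ and $v_s(F)\geq m-\ka(s)-u\ell(s)$ on $(0,s_0]$, then some $\lambda\in D^\vee_\rig$ convergent on $(0,s_0]$ satisfies
\begin{equation}\label{lift}
\lambda(e_1)=F,\qquad v_s(\lambda)\geq m-\ka(s)-C\quad(0<s\leq s_0).
\end{equation}
The space $\C^{\ka+u\ell}(\Z)$ is closed in $B_1^{\ka+u\ell}$ and meets the finite dimensional space $\ker\iota$ trivially. So it embeds as a closed subspace of $\Pi^\ka$. For $F\in\r^+$, \eqref{lift} therefore follows from Hahn--Banach and Corollary \ref{c:dual}. Let $\lambda_1$ be a lift of $F=1$. For general $F$, the part $F^-$ with negative exponents satisfies $v_s(F^-)\geq v_{s_0}(F^-)\geq m-C$. We add $F^-\lambda_1$ to a lift of $F-F^-$.

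Now let $0<b<s<a\leq s_0$ and $j\in\mathbb{Z}$. Put $m=v_s(T^jq)+\ka(s)$; by \eqref{sizes}, $m=\theta(s)+js+O(1)$. Let $-N$ be the slope of a supporting line of $\ka$ at $s$. Write $T^jq=P+Q$, where the coordinates of $P$ involve the exponents $\geq N$ and those of $Q$ the exponents $<N$. Since $\ka(s')\geq\ka(s)-N(s'-s)$, we have
\[
v_{s'}(P)\geq m-\ka(s')\quad(s'\geq s),\qquad v_{s'}(Q)\geq m-\ka(s')\quad(s'\leq s).
\]
The series $F=P(e_1)=-Q(e_1)$ thus satisfies $v_{s'}(F)\geq m-\ka(s')-u\ell(s')-C$ on all of $(0,s_0]$. Let $\lambda$ be a lift of $F$ as in \eqref{lift}. Then $P-\lambda=g_1q$ and $Q+\lambda=g_2q$, where
\[
g_1+g_2=T^j,\qquad v_a(g_1)\geq m-\theta(a)-C,\qquad v_b(g_2)\geq m-\theta(b)-C .
\]
The coefficient of $T^j$ has valuation $\leq0$ in $g_1$ or in $g_2$. Hence
\[
\theta(s)+js\leq\max(\theta(a)+ja,\ \theta(b)+jb)+C,
\]
with $C$ independent of $a,b,s,j$. Choose $j$ so that $-j$ is within $1$ of the slope of the chord of $\theta$ over $[b,a]$. We find that $\theta$ lies below each of its chords, up to a constant. So $\theta$ differs from its lower convex envelope by a bounded function.
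\end{proof}

\subsection{Below the slope}
Suppose that $\theta=u\ell-\ka$ is an unbounded gauge, and put $\theta_n=\theta(s_n)$, so that $\theta_n\to\infty$. Both $\theta$ and $\ka$ are non-increasing, and their sum is $u\ell+O(1)$. Hence for $0\leq i\leq n$ we have
\begin{equation}\label{slow}
0\leq\theta_n-\theta_i\leq u(n-i)+C,\qquad0\leq\ka(s_n)-\ka(s_i)\leq u(n-i)+C .
\end{equation}
In particular $\theta$ and $\ka$ are moderate, so the two charts can be treated alike. We shall use repeatedly that $s_0p^i-ui\to\infty$ as $i\to\infty$. With \eqref{slow}, this shows for instance that $\hat\theta(y)=\theta_n+O(1)$ for $p^n-1\leq y\leq p^{n+1}$.

Let $\r^\circ_\theta$ be the space of $g\in\r^+$ with $\val(g_j)+\hat\theta(j)\to\infty$, with the valuation \eqref{order} for $\theta$. It contains $(1+T)^a$ for all $a\in\Z$, and these series span a dense subspace. So Theorem \ref{t:tri}(i) identifies $\DD_\theta$ with $\r^\circ_\theta e_2\oplus\eta\r^\circ_\theta e_2$.

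For $g\in\r^\circ_\theta$, the vector $[g\hat e_n]$ lies in $\Sigma$, and $[g\hat e_n]-[g\hat e_{n-1}]=\iota(\Col(gH_n))$. By \eqref{col} and \eqref{sizes},
\[
v^{\ka+u\ell}(\Col(gH_n))\geq v_{s_n}(g)+\theta_n-C .
\]
The right side is bounded below in terms of the valuation of $g$. It tends to $\infty$ for polynomials $g$, hence for all $g\in\r^\circ_\theta$. The map $g\mapsto[g\hat e_0]$ is continuous. So $S(g)=\lim_n[g\hat e_n]$ exists in $\Sigma^{\ka+u\ell}$ and depends continuously on $g$. We define
\[
\mathcal{S}:\DD_\theta\lra\Sigma^{\ka+u\ell},\qquad\mathcal{S}(ge_2+\eta g'e_2)=S(g)+\eta S(g').
\]

\begin{theorem}\label{t:below}
The sequence $0\to\DD_\theta\xrightarrow{\ \mathcal{S}\ }\Sigma^{\ka+u\ell}\to\Pi^\ka\to0$ is exact and $G$-equivariant. In the non-special case, a nonzero multiple of $\mathcal{S}$ sends the Dirac mass at $a$ to $\delta(x-a)$ for all $a\in\Q$.
\end{theorem}
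\begin{proof}
We prove that the dual sequence is exact, and then prove the equivariance.

Let $\lambda\in D_\rig^\vee$ be such that $\lambda(e_1)$ has order $\ka+u\ell$. Then $v_{s_n}(d_n)\geq\theta_n-C$ for large $n$, so $y_n$ converges coefficientwise to a formal Laurent series $y_\infty$. If $\lambda=\lambda_\mu$, then $\mu(S(T^j))$ is the coefficient of $T^{-j-1}$ in $y_\infty$. If $\lambda$ has order $\ka$, then $y_\infty=0$ by \eqref{crit}. It follows that our sequence is a complex.

\emph{Step 1: a form $\mu\in(\Pi^\ka)^*$ vanishing on $\iota(B_1)$ is zero.} We have $\lambda_\mu(e_1)=0$, so $y_n$ is independent of $n$ and equals $y_\infty=0$. Thus $\lambda_\mu=0$, and likewise $\lambda'_\mu=0$.

\emph{Step 2: exactness in the middle.} Suppose that $\mu|_\Sigma$ extends to a form on $\Sigma^{\ka+u\ell}$ which kills the image of $\mathcal{S}$, and take $\lambda=\lambda_\mu$. Then $g=y_\infty$ has no negative exponents. Let $s\in I_n$. For $j\geq-p^n$ we have $y_{n,j}-g_j=-\sum_{i>n}d_{i,j}$, and for these $i$,
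\[
\val(d_{i,j})+js\geq\theta_i+j(s-s_i)-C\geq\theta_n-s_0-C .
\]
For $j<-p^n$ we have $y_{n,j}-g_j=\sum_{i\leq n}d_{i,j}$, and for these $i$,
\[
\val(d_{i,j})+js\geq\theta_i+|j|(s_i-s)-C\geq\theta_n-u(n-i)+s_0(p^{n-i}-1)-C .
\]
Hence $v_s(y_n-g)\geq\theta_n-C$. So $g\in\r^+$, and $\lambda-gq$ has order $\ka$ by \eqref{crit}. The same applies to $\lambda'_\mu$. By (b), $\mu|_\Sigma$ is the restriction of an element of $(\Pi^\ka)^*$.

\emph{Step 3: the transpose of $\mathcal{S}$ is surjective.} A continuous form on $\r^\circ_\theta$ is given by a formal series $E=\sum_{j\geq1}E_jT^{-j}$ with $\val(E_j)\geq\hat\theta(j-1)-C$. It is enough to find $\lambda\in D_\rig^\vee$ such that $\lambda(e_1)$ has order $\ka+u\ell$ and $y_\infty=E$. Indeed, we can do so on both charts. By Theorem \ref{t:CD}(iii), the resulting pair differs from some $(\lambda_\mu,\lambda'_\mu)$ by bounded forms. These have order $\ka$, so they affect neither requirement.

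Let $E^{(i)}$ be the part of $E$ with $p^i\leq j<p^{i+1}$. Then $v_{s_i}(E^{(i)})\geq\theta_i-C$, so $v_{s_i}(E^{(i)}q)\geq-\ka(s_i)-C$. Write $E^{(i)}q=P_i+Q_i$, where $P_i$ involves the exponents $\geq p^i$ and $Q_i$ the exponents $<p^i$. For $s\in I_n$, \eqref{slow} gives
\begin{align*}
v_s(P_i)&\geq-\ka(s_n)-u(i-n)+s_0(p^{i-n-1}-1)-C&&(i>n),\\
v_s(Q_i)&\geq-\ka(s_n)-s_0-C&&(i\leq n).
\end{align*}
So $\lambda=\sum_iP_i$ converges in $D_\rig^\vee$, and the form
\[
\lambda-\sum_{i\leq n}E^{(i)}q=\sum_{i>n}P_i-\sum_{i\leq n}Q_i
\]
has valuation at least $-\ka(s)-C$ on $I_n$. By \eqref{split}, $\lambda(e_1)$ has order $\ka+u\ell$ and $v_{s_n}(y_n-\sum_{i\leq n}E^{(i)})\geq\theta_n-C$. Thus $y_\infty=E$. Lemma \ref{l:dual} now gives the exactness.

\emph{Step 4: equivariance.} Let $B^-$ be the lower triangular subgroup. It acts on the Dirac mass $e_2$ through a character $\zeta$, which is trivial on unipotent elements. We claim that $B^-$ acts on $\xi=S(1)$ through $\zeta$. This is clear for the centre, and for $\tau$ because $\tau\hat e_n=\delta_2(p)\hat e_{n+1}$.

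Let $\gamma\in B^-$ have unit diagonal entries. The sequence $\gamma_n=\tau^{-n}\gamma\tau^n$ converges in $B^-$, and $\gamma_n$ stabilizes $\Z$ for large $n$. By Theorem \ref{t:tri}(i), we then have $\gamma_n\hat e_0-\zeta(\gamma)\hat e_0=F_ne_1$, where $(F_n)$ is a convergent sequence in $\r$. The $\Col(F_n)$ converge in $\LA(\Z)$, which is of compact type. So there is $s\leq s_0$ for which $v_s(F_n^-)$ is bounded below, $F_n^-$ being the part with negative exponents. Now
\[
\gamma[\hat e_n]-\zeta(\gamma)[\hat e_n]=(\delta_1(p)/\delta_2(p))^n\,\iota\big(\Col(\varphi^nF^-_n)\big).
\]
By \eqref{col} at the point $s/p^n$, the right side has valuation at least $\theta_n-C$ in $\Sigma^{\ka+u\ell}$. Letting $n\to\infty$ proves the claim.

By construction, $\mathcal{S}(ge_2)=g\xi$ for $g=n^+(a)$ and for $g=\eta n^+(a)$ with $a\in\Z$. These elements represent $G/B^-$, so the equality holds for all $g\in G$. Hence $\mathcal{S}$ is equivariant on the span of the Dirac masses, which is dense.

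Finally, in the non-special case $w\xi$ is a nonzero function invariant under all translations, so it is constant. Thus $\xi$ is a nonzero multiple of $\delta(x)$, and $n^+(a)\xi$ is the same multiple of $\delta(x-a)$.
\end{proof}

\section{Applications}
In this section $\ka=r\ell$ with $r\geq0$. We first consider the locally algebraic vectors.

\begin{corollary}\label{c:dense}
Let $V$ be crystabelian or semistable with Hodge--Tate weights $(0,k-1)$, $k\geq2$, and let $u$ be the least slope of a triangulation of $V$. The locally algebraic vectors are dense in $\Pi^{\C^r}$ if and only if $r<u$.
\end{corollary}
\begin{proof}
For this triangulation, $\delta$ is $x^{k-2}$ times a smooth character, and $2u\leq k-1$ \cite{C08}. The representation $B_2$ has no nonzero locally algebraic vector, since $\delta_2\delta_1^{-1}\chi^{-1}$ has negative weight $-k$. If $r\geq u$, the locally algebraic vectors therefore die in the nonzero quotient $B_2^{\C^{r-u}}$ of $\Pi^{\C^r}$.

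If $r<u$, then $r+u<k-1$. The locally algebraic vectors of $B_1$ are the locally polynomial functions of degree $\leq k-2$, and these are dense in $B_1^{\C^{r+u}}$ by the theorem of Amice--V\'elu and Vishik (see \cite[\S4.1]{BB}). The image of $B_1$ is dense in $\Pi^{\C^r}$ by Step 1 of the proof of Theorem \ref{t:below}.
\end{proof}

For $g\in K\mat{p^a}00{p^b}K$ put $d(g)=|a-b|$. A Banach space representation $E$ of $G$ \emph{has growth $r$} if $v_E(gx)\geq v_E(x)-rd(g)-C$ for all $g$ and $x$. Growth $0$ means unitary, so the case $r=0$ of the next result is contained in \cite[Th\'eor\`eme 0.2]{CD}. Here $V$ need not be trianguline.

\begin{proposition}\label{p:univ}
The representation $\Pi^{\C^r}$ has growth $r$. Every continuous $G$-equivariant map from $\Pi_\an$ to a Banach space representation of growth $r$ extends uniquely to $\Pi^{\C^r}$.
\end{proposition}
\begin{proof}
By \cite[\S II.2]{CD}, there is $l$ such that $\psi^n(T^aD_0^{\dagger,b+n})\subset T^{\lfloor a/p^n\rfloor-l}D_0^{\dagger,b}$ for $b$ large, $n\geq1$ and $a\in\mathbb{Z}$. The image $\Omega$ of $T^{-l-1}D_0^{\dagger,b}$ in $\Pi$ is bounded in $\Pi^{(b+1)}$, by Lemma \ref{l:mono}(i). For $y\in D$ we have
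\[
y=\sum_{0\leq a<p^n}n^+(a)\,\tau^n\,\psi^n((1+T)^{-a}y).
\]
So if $\deg\eps\leq p^n$, then $[\eps]$ is a finite sum of vectors $gx$ with $x\in\Omega$ and $d(g)\leq n+1$.

Let $\Phi:\Pi_\an\to E$ be continuous and equivariant, with $E$ of growth $r$. Then $\Phi(\Omega)$ is bounded, so $v_E(\Phi[\eps])\geq-\hk(\deg^+\eps)-C$. By Theorem \ref{t:coord}(iii), $\Phi$ is bounded for $v^\ka$. It extends uniquely because $\Pi_\an$ is dense.

There is $h$ such that the orbit maps of the $x\in\Omega$ are analytic on $K_h$, with uniformly bounded Taylor coefficients. As $\Pi$ is unitary, the orbit map of $gx$ is analytic on the cosets of $K_{h+d(g)}$, with the same bound. Amice's theorem gives $v_\Pi(\mathbf{b}^\nu gx)\geq p^{-h-d(g)}|\nu|-C$, whence $v^\ka(gx)\geq-rd(g)-C$. By the first paragraph,
\[
v^\ka(g[\eps])\geq-rd(g)-\hk(\deg^+\eps)-C
\]
for all $g\in G$ and all monomials $\eps$. Theorem \ref{t:coord} then shows that $\Pi^{\C^r}$ has growth $r$.
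\end{proof}

\end{document}
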